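# Withhold, Race or Give Up: The Optimal Selfish Mining Strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A miner holding a fraction $p<1/2$ of the power in a proof-of-work blockchain is considered. It may extend any block and publish at any time, and it seeks the largest long-term share of the main chain. This *optimal selfish mining* problem has so far been treated by numerical truncation, or within restricted families of strategies. We determine the form of an exactly optimal strategy for every $p$, under a class of tie-breaking rules that includes first-seen and uniform tie-breaking.

The optimal miner keeps one branch and follows two *threshold* rules. It overrides the public chain only when it leads by one block and its branch is long enough. It abandons a branch that trails by $d$ blocks when the branch is shorter than a number $A_d$. For first-seen tie-breaking, we give an explicit formula for $A_d$ whose error, before rounding, vanishes doubly exponentially in $d$. We then derive necessary and sufficient conditions for the optimality of honest mining and of the Eyal–Sirer strategy. In particular, the classical profit threshold $(1-\gamma)/(3-2\gamma)$ is exact if and only if the miner's connectivity $\gamma$ is at least a constant $\gamma_0\in(0.211,0.218)$.

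## I. Introduction

Longest-chain protocols are meant to reward miners in proportion to their computing power. Eyal and Sirer [1] showed that a miner can earn more by withholding blocks. Their strategy, known as SM1, beats honest mining once $p>(1-\gamma)/(3-2\gamma)$, where $\gamma$ is the fraction of honest power that follows the deviating miner in a tie. This work asks what the *best* deviation is. The answer also determines when honest mining is a best response, and what share of the chain the honest miners are guaranteed.

Two lines of research address this question. The first evaluates particular strategies. Reference [3] introduces *stubborn* miners, who may keep mining while behind, and [4] computes their revenues through Catalan numbers and gambler's ruin. Reference [5] optimizes a family in which the miner overrides only after its branch reaches a given length. That family never trails, and the general problem is left open there.

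The second line bounds the optimum. Sapirshtein, Sompolinsky and Zohar [2] formulate an infinite-state decision problem and solve truncations of it numerically. Their tables show threshold patterns, and their plots show the profit threshold meeting that of SM1 at large $\gamma$. The method is applied to other tie-breaking rules in [6]. A potential function is used in [7] to prove that honest mining is optimal for $p\le0.308$ when $\gamma=0$, and tightening this is posed as an open problem. Reference [8] allows a broader action space and two tie parameters, and encloses the profit threshold in narrow computer-certified intervals.

The closest work to ours is that of Lee [9]. It repairs the truncation bound of [2], and proves that an optimal stationary policy exists and trails by at most logarithmically many blocks. It notes that the switch between waiting and giving up has not been located.

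Our contributions are the following.

- We prove that a threshold policy is optimal, almost surely, among *all* strategies on the block tree (Theorem 1).
- We locate the give-up boundary through an explicit formula (Theorem 2).
- We characterize exactly when honest mining is optimal, and when the Eyal–Sirer threshold is the true one (Theorem 3 and Corollary 1).
- We characterize exactly when SM1 is optimal (Theorem 4). For example, it is optimal for $\gamma=1/2$ and every $p\in[1/4,0.305]$.

No proof relies on a numerical solver.

## II. System Model

### A. Blocks, Ties and Revenue

Fix $p\in(0,1/2)$, and let
$$q=1-p,\qquad \varepsilon=q-p,\qquad r=p/q,\qquad z=1/r .$$
We write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$.

Blocks form a tree whose root counts as honest. The *tip* is the earliest-published public block of maximum height. Each round has three steps.

1. The attacker publishes any number of its blocks, one at a time, parents first.
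2. It selects any existing block as its target. It may also name as *rival* one of its public blocks, other than the tip, at the tip's height.
3. With probability $p$, a private attacker block is added to the target. Otherwise a public honest block is created. If a rival was named, the honest block extends it with probability $\gamma$ when the rival was mined before the tip, and with probability $\delta$ when it was mined after. In all other cases the honest block extends the tip.

We assume $0\le\delta\le\gamma<1$. The use of two tie parameters follows [8]. The *first-seen* rule of [1], [2] is $\delta=0$, and *uniform* tie-breaking is $\delta=\gamma=1/2$. For $\gamma=1$ the optimal revenue is known to be $r$ [2].

Strategies may be randomized and history-dependent. After round $t$, let $H_t$ be the height of the tip and $N_t$ the number of attacker blocks on its chain. The attacker's *revenue* is the long-term value of $N_t/H_t$. Honest mining has revenue $p$.

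### B. Single-Branch States

An attacker that keeps one branch is described by a state $x=(a,\ell,\eta)$.

- The *stake* $a$ is the number of its blocks after the fork.
- The *lead* $\ell$ is the height of its branch minus that of the tip, so $a\ge\ell^+$.
- The *flag* $\eta\in\{\delta,\gamma\}$ is the tie parameter that applies to the branch. It equals $\delta$ when $\ell<0$, and plays no role when $a=\ell$.

We write $(a,\ell)$ for the state with flag $\gamma$ if $\ell\ge0$, and with flag $\delta$ otherwise.

Three actions are available. To *adopt* is to discard the branch. To *override*, which needs $\ell\ge1$, is to publish up to one block above the tip, and it leads to $(\ell-1,\ell-1)$. To *wait* is to mine on the branch, publishing and naming a rival whenever possible.

While waiting, an attacker block leads to $x^\uparrow=(a+1,\ell+1,\eta)$. The mean of a function $f$ after an honest block is
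$$
\mathcal Hf(x)=\begin{cases}\eta f(\ell,\ell-1)+(1-\eta)f(a,\ell-1),&\ell\ge0,\\ f(a,\ell-1),&\ell<0.\end{cases}\tag{1}
$$
The term $f(\ell,\ell-1)$ corresponds to a won race, in which $a-\ell$ attacker blocks are accepted.

## III. Optimal Mining Policies

### A. The Auxiliary Problem

An *epoch* starts by waiting at $(0,0)$, and ends with an adoption or a return to $(0,0)$. Let it contain $\tau$ rounds and $O$ overrides, and end by discarding $a_{\rm end}$ blocks. Let $G$ be the number of attacker blocks accepted in it, and $Y$ the growth in height.

Repeating an epoch of finite mean length gives revenue $\mathbb E[G]/\mathbb E[Y]$. As in [2], we linearize this ratio by Dinkelbach's method [10]. For $\rho>0$, put $c=p-q\rho$. Wald's identity gives
$$
\mathbb E[\rho Y-G]=\mathbb E[-c\tau+\rho O+a_{\rm end}].\tag{2}
$$
The attacker thus collects $c$ per round, pays $\rho$ to override, and pays its stake to adopt.

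Define $\mathcal Wf(x)=-c+pf(x^\uparrow)+q\mathcal Hf(x)$. Starting from $L^0(x)=a$, set $L^{n+1}(0,0)=0$ and, at all other states,
$$
L^{n+1}(x)=\min\{a,\ \mathcal WL^n(x),\ \rho+L^n(\ell-1,\ell-1)\}.\tag{3}
$$
The last entry is present only for $\ell\ge1$. The next lemma is proved in Appendix A.

**Lemma 1.** *The sequence $L^n$ decreases to a fixed point $L$ of (3). For a constant $C$ depending only on $p$, the function $U(x)=a-L(x)$ satisfies*
$$
0\le U(x)\le C(a+1)^2r^{\ell^-/2}.\tag{4}
$$
*The function $F(\rho)=\mathcal WL(0,0)$ is continuous and strictly increasing, and its root $\rho^*$ lies in $[p,r]$.*

We read $U(x)$ as the value of holding a branch in state $x$. The following lemma, proved in Appendix C, underlies the rest of the paper.

**Lemma 2.** *At $\rho=\rho^*$ the following hold.*

(a) *$L$ is concave, nondecreasing and $1$-Lipschitz in $a$, and $L(a,\ell,\gamma)\le L(a,\ell,\delta)$ for $\ell\ge0$.*

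(b) *$L=\mathcal WL$ whenever $\ell=0$ or $\ell\ge2$.*

(c) *$L\le\mathcal HL$ at every state. Moreover, $L(0,\ell)=0$ for $\ell\le0$, and $L(1,1)=c/p$.*

Part (c) says that an honest block never helps a branch on average, although it can win a race for that branch or improve its flag.

### B. Threshold Structure

**Theorem 1.** *Every strategy satisfies $\limsup_t N_t/H_t\le\rho^*$ almost surely. There are finite integers $1\le K_\delta\le K_\gamma$ and $1\le A_1\le A_2\le\cdots$ for which the following policy achieves $N_t/H_t\to\rho^*$ almost surely:*

- *at lead $0$, and at lead $2$ or more, wait;*
- *at lead $1$, override if $a\ge K_\eta$, and otherwise wait;*
- *at lead $-d<0$, wait if $a\ge A_d$, and otherwise adopt.*

*In addition,*
$$
K_\eta\le1+\left\lceil\frac{\rho^*-p}{pq\varepsilon(1-\eta)(1-\gamma)}\right\rceil.\tag{5}
$$

The proof is in Appendix D. Honest mining is the case $K_\gamma=1$. SM1 has $K_\delta=K_\gamma=2$ and adopts at every deficit. The theorem also identifies $1-\rho^*$ as the exact long-term share of the chain that honest miners are guaranteed.

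Reductions to a single branch are argued in [2, Appendix A] and, for testing honest mining, in [8]. We do not use them. Our converse adds up the values $U$ of all branches in the tree, and Lemma 2(c) shows that the branches not being mined contribute no gain.

### C. When to Give Up

We now locate the thresholds $A_d$ for the first-seen rule. With $n=d+2$, define
$$
b_d(\rho)=\rho+\frac{q\rho}{\varepsilon}\left(\frac{z^n-1}{z-1}-n\right)-\frac{nq}{\varepsilon}-\frac{n}{\varepsilon(z^n-1)}+\frac{1+\varepsilon^2}{2\varepsilon^2}.\tag{6}
$$
This is the stake at which a miner at deficit $d$ breaks even if it overrides at lead $1$ and gives up at deficit $d+1$.

**Theorem 2.** *Let $\delta=0$ and $b_d=b_d(\rho^*)$. For every $d\ge\max(1,K_\delta-2)$,*
$$
b_d-e_d<A_d\le\lfloor b_d\rfloor+1,\tag{7}
$$
*where*
$$
e_d=\min\left\{\frac{q^2}{\varepsilon^2},\ \frac{q^2}{\varepsilon^5}(4pq)^{\,b_{d+1}-b_d-1-q^2/\varepsilon^2}\right\}.
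$$

The proof is in Appendix E. Since $b_d\sim pq\rho^*\varepsilon^{-2}z^{d+2}$ and $4pq<1$, the error $e_d$ vanishes doubly exponentially. We have $A_d=\lfloor b_d\rfloor+1$ whenever the fractional part of $b_d$ is at least $e_d$. In particular, a miner with stake $a$ tolerates a deficit of $\log_z a+O(1)$ blocks.

## IV. Optimality of Honest Mining and of SM1

Both questions reduce to one function that does not depend on $\gamma$. For $\rho\in[p,r]$, the *catch-up value* $u=u_\rho$ is the least nonnegative solution of
$$
u(a,d)=\big[p\,u(a+1,d-1)+q\,u(a,d+1)-q\rho\big]^+,\qquad a\ge0,\ d\ge1,\tag{8}
$$
$$
u(a,0)=(p+q\delta)a+q(1-\delta)\,u(a,1)+p-\rho,\qquad a\ge1,\tag{9}
$$
with $u(0,0)=0$. It is the value of a branch of stake $a$ and deficit $d$ to a miner who overrides as soon as it can. We write $u_p$ for the case $\rho=p$. The next two theorems are proved in Appendix F.

**Theorem 3.** *Honest mining is optimal if and only if*
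$$
\frac{p}{1-2p}\le(1-\gamma)\big(1-u_p(1,1)\big).\tag{10}
$$
*If (10) holds for some $p$, it holds for every smaller $p$.*

The *profit threshold* is therefore the supremum of the $p$ satisfying (10). Deleting $u_p(1,1)$ gives the condition of [1]. The entire gap between the two thresholds comes from the option of continuing after losing a one-block race.

**Corollary 1.** *Let $\delta=0$. There is $\gamma_0\in(0.211,0.218)$ such that the profit threshold equals $(1-\gamma)/(3-2\gamma)$ for $\gamma\ge\gamma_0$, and is strictly smaller for $\gamma<\gamma_0$.*

The proof is in Appendix G. Above the threshold, the same function gives the optimal revenue as long as overriding at stake $2$ is optimal.

**Theorem 4.** *Let $D=\varepsilon+pq^2$. Suppose that $\rho\in[p,r]$ satisfies $u_\rho(0,1)=0$ and*
$$
\rho=p+\frac{pq^2}{D}\Big[p-(1-\gamma)\varepsilon\big(1-u_\rho(1,1)\big)\Big],\tag{11}
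$$
$$
\rho-p\le pq^2(1-\gamma)^2\big(1-u_\rho(2,1)+u_\rho(1,1)\big).\tag{12}
$$
*Then $\rho^*=\rho$.*

*Further, let $\rho_1=p+pq^2[p-(1-\gamma)\varepsilon]/D$ be the revenue of SM1 [1]. Then SM1 is optimal if and only if $\rho_1\ge p$, $u_{\rho_1}(1,1)=0$, and (12) holds at $\rho_1$.*

## V. Evaluations and Comparisons

We take $\delta=0$ throughout this section.

### A. Profit Threshold

Table I lists upper bounds on $u_p$. They follow, from left to right, from three relations derived in Appendix G.

**Table I. Upper bounds on $u_p(a,d)$.**

| $p$ | $(5,1)$ | $(4,2)$ | $(4,1)$ | $(3,2)$ | $(3,1)$ | $(2,1)$ | $(1,1)$ |
|---|---|---|---|---|---|---|---|
| 0.305 | 0.802 | 0.047 | 0.456 | 0 | 0.257 | 0.122 | 0 |
| 0.329 | 1.071 | 0.197 | 0.690 | 0.010 | 0.372 | 0.187 | 0.0371 |

Giving up at deficit $2$ yields the lower bound
$$
u_\rho(a,1)\ge\frac{p^2}{1-pq}\big(a-b_1(\rho)\big),\qquad\text{with}\quad b_1(p)=\frac1p-1-\frac1{1-pq}.\tag{13}
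$$
For $\gamma=0$, Table I shows that (10) holds at $p=0.329$, and (13) shows that it fails at $p=0.330$. This agrees with the computed threshold of $32.94\%$ in [9]. For $\gamma=1/2$, Corollary 1 shows that the threshold is exactly $25\%$.

### B. SM1 Versus the Optimum

Let $\gamma=1/2$ and $1/4\le p\le0.305$. Table I and monotonicity in $\rho$ and $p$ (Appendix G) give $u_{\rho_1}(1,1)=0$ and $u_{\rho_1}(2,1)\le0.122$. Condition (12) becomes
$$
8p-2\le D\big(1-u_{\rho_1}(2,1)\big).
$$
The left side is at most $0.44$, and the right side exceeds $0.47$. Hence SM1 is exactly optimal on this whole interval. It is not optimal for $p\ge0.315$, where $8p-2>D$.

### C. Large Miners

For $p=0.35$ and $\gamma=0$, the computed revenue is $0.37077$ [2], [9]. Formula (6) gives $b_1,\dots,b_4\approx0.73,\ 3.53,\ 10.55,\ 25.62$. The first two round up to $1$ and $4$, which are the give-up thresholds visible in [2, Table 4].

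Truncation loses accuracy near $p=1/2$. For $p=0.475$ and $\gamma=0$, the certified lower bound in [9, Table II] is $0.801726$. Take $\rho=0.805$. Consider the policy that overrides at lead $1$ from stake $4$, waits at deficit $1$ from stake $2$, and always adopts at deficit $2$. Starting from (13), backward substitution gives
$$
L(3,1)\le0.687,\qquad L(2,1)\le0.436,\qquad L(1,1)\le0.091 .
$$
Hence $F(0.805)\le-c+pL(1,1)<0$. This simple threshold policy therefore earns more than $0.805$.

## VI. Conclusions and Extensions

Optimal selfish mining has been shown to follow a threshold policy on a single branch. The give-up boundary has been located for first-seen tie-breaking, and the regions where honest mining and SM1 are optimal have been characterized exactly.

Outside those regions, $\rho^*$ is given as the root of a scalar equation, and we do not claim an elementary expression for it. Theorem 2 also leaves $A_d$ undetermined when the fractional part of $b_d$ is below $e_d$. Natural extensions include propagation delays, transaction fees, and several strategic miners.

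## Appendix

Throughout, $S_t$ is the number of attacker blocks minus the number of honest blocks in $t$ rounds. Put $\beta=2\sqrt{pq}<1$, so that
$$
\mathbb E\big[r^{-S_t/2}\big]=\beta^t.\tag{14}
$$
The walk ever reaches $k>0$ with probability $r^k$. Its passage time to $-k$ has mean $k/\varepsilon$ and an exponential tail. Optional stopping at such times is therefore valid for functions of polynomial growth. We write $\kappa=c/\varepsilon$.

### A. Proof of Lemma 1

The recursion is monotone and $L^1\le L^0$, so $L^n$ decreases. By the calculation behind (2), $a-L^n(x)$ is the maximum of $\mathbb E[G-\rho Y]$ over policies that take at most $n$ actions from $x$.

After $t$ rounds the lead is at most $\ell+S_t$. Attacker blocks are accepted only from states with nonnegative lead. Hence
$$
\mathbb E[G]\le\sum_{t\ge0}(a+t)\,\mathbb P(S_t\ge-\ell)\le\sum_{t\ge0}(a+t)\min\{1,r^{-\ell/2}\beta^t\}.
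$$
Since $\ell\le a$, this gives (4). The limit $L$ is therefore finite and is a fixed point.

Each $L^n$ is concave and nondecreasing in $\rho$, and so is $L$. It follows that $F=-c+pL(1,1)+qL(0,-1)$ is continuous and strictly increasing. At $\rho=p$ we have $c=p^2$, $L(1,1)\le p$ and $L(0,-1)\le0$, so $F\le0$. At $\rho=r$ we have $c=0$, so $L\ge0$ and $F\ge0$. ∎

### B. A Lemma on Trailing Branches

By (3), the function $v(a,d)=U(a,-d,\delta)$ satisfies (8). We use the following fact both for this function and for $u$.

**Lemma 3.** *Let $v$ satisfy (8) and $0\le v(a,d)\le C(a+1)^2r^{d/2}$. Put $m=v(0,1)$, and let $M\ge0$.*

(a) *If $v(a+1,0)-v(a,0)\le M$ for all $a\ge1$, then $v(a+1,d)-v(a,d)\le Mr^d$ for all $a\ge0$, $d\ge1$.*

(b) *If $v(a,1)-v(a,0)\le m$ for all $a\ge1$, then $v(a,d+1)-v(a,d)\le mr^d$ for all $a\ge0$, $d\ge1$. If in addition $m>0$, then $pv(1,0)\ge q\rho$.*

*Proof.* Let $g$ be the positive part of either difference. By (8), for $d\ge1$,
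$$
g(a,d)\le pg(a+1,d-1)+qg(a,d+1).
$$
Iterate this along the walk until the deficit is $0$, which happens with probability $r^d$. The paths still running at time $t$ contribute $O(t^2\beta^t)$ by (14). This proves both bounds.

If $m>0$, then (8) and $v(0,2)\le m+mr$ give $m\le pv(1,0)-q\rho+m$. ∎

### C. Proof of Lemma 2

*Part (a).* At $\rho^*$ we have $\mathcal WL^n(0,0)\ge F(\rho^*)=0$, so (3) holds at $(0,0)$ as well. Averages and minima preserve concavity, monotonicity and the Lipschitz bound, and these follow by induction. The comparison of flags follows in the same induction, since $L^n(\ell,\ell-1)\le L^n(a,\ell-1)$.

*Part (b).* The function $\mathcal WL(\cdot,0,\eta)$ is $1$-Lipschitz and vanishes at $a=0$. It is thus at most $a$, which settles $\ell=0$.

Next, $L^n(x)\ge-\kappa\ell$ for $\ell\ge0$. For $\ell=0$ this follows from monotonicity in $a$. For $\ell\ge1$, each entry of (3) preserves the bound, because $c\ge0$.

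Now let $\ell\ge2$. Waiting until the lead is $1$ and then overriding gives
$$
\mathcal WL(x)\le\rho-\kappa(\ell-1)\le\min\{a,\ \rho+L(\ell-1,\ell-1)\}.
$$
Hence $L(x)=\mathcal WL(x)\le\rho$. We also note that adoption is never optimal at lead $1$, since $\rho<1\le a$.

*Part (c).* Put $\Delta=\mathcal HL-L$ and $m=U(0,-1)\ge0$.

**Step 1: $\Delta$ is nondecreasing in $a$ at leads $0$ and $1$.** Let $s(a,\ell,\eta)=L(a+1,\ell,\eta)-L(a,\ell,\eta)$. By (1), we need
$$
s(a,\ell,\eta)\le(1-\eta)\,s(a,\ell-1).\tag{15}
$$
Run two copies from stakes $a$ and $a+1$ with the same randomness, both using the optimal actions of the first. The difference of their $L$-values is a bounded submartingale. The copies merge at an override or a won race.

Stop when they merge or when the lead first equals $\ell-1$. To reach that lead unmerged, they must lose the first race, which has probability at most $1-\eta$. They are then at $(a+j,\ell-1)$ and $(a+j+1,\ell-1)$ for some $j\ge0$. By concavity, the difference there is at most $s(a,\ell-1)$. This proves (15).

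**Step 2: a bound at stake $1$.** The equation $F(\rho^*)=0$ reads $pL(1,1)=c+qm$.

From $(1,1)$, wait until the lead is $0$. The stake is then at most $1+J$, where $J$ counts the new attacker blocks and $\mathbb E[1+J]=q/\varepsilon$. Concavity and $L(0,0)=0$ give $L(1+J,0)\le(1+J)L(1,0)$. Therefore
$$
\varepsilon L(1,1)\le-c+qL(1,0).
$$
Substituting $c=pL(1,1)-qm$, and then using (a), yields
$$
L(1,0)\ge L(1,1)-m,\qquad pL(1,0,\delta)\ge c+\varepsilon m.\tag{16}
$$

**Step 3: $m=0$.** Step 1 gives $\Delta(a,0,\delta)\ge\Delta(0,0)=-m$. Hence
$$
L(a,-1)\ge\mathcal HL(a,0,\delta)\ge L(a,0,\delta)-m .
$$
So Lemma 3(b) applies to $v(a,d)=U(a,-d,\delta)$. If $m>0$, it gives $pL(1,0,\delta)\le p-q\rho=c$, which contradicts (16). Thus $m=0$ and $L(1,1)=c/p$.

Lemma 3(b) now gives $\Delta\ge0$ at negative leads, and $L(0,\ell)=0$ there. We also have $\Delta(0,0)=0$, and $\Delta(1,1)\ge0$ by (16). Step 1 then gives $\Delta\ge0$ at leads $0$ and $1$.

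**Step 4: leads $\ell\ge2$.** Put $\Gamma(y)=c+pL(y)-pL(y^\uparrow)$. The honest successors of $x^\uparrow$ are the states $y^\uparrow$, where $y$ is an honest successor of $x$, and the probabilities agree. Together with $L(x)=\mathcal WL(x)$, this gives
$$
\Delta(x)=p\Delta(x^\uparrow)+\mathcal H\Gamma(x).
$$
If waiting is optimal at a successor $y$, then $\Gamma(y)=q\Delta(y)$. Otherwise $y$ has lead $1$ and $L(y)=\rho\ge L(y^\uparrow)$, so $\Gamma(y)\ge0$. In both cases $\Gamma(y)\ge-q\Delta^-(y)$, and hence
$$
\Delta^-(x)\le p\Delta^-(x^\uparrow)+q\mathcal H\Delta^-(x).
$$
Since $\Delta^-=0$ at lead $1$, stopping there gives $\Delta^-(x)=0$. ∎

### D. Proof of Theorem 1

Let $\rho=\rho^*$.

*1) The thresholds.* Let $K_\eta$ be the least $a\ge1$ with $\mathcal WL(a,1,\eta)\ge\rho$. Let $A_d$ be the least $a$ with $U(a,-d)>0$. By Lemma 2, these numbers are ordered as stated, and the policy attains the minimum in the fixed-point equation at every state. Each $A_d$ is finite, since $d+1$ consecutive attacker blocks win the stake, so that $U(a,-d)\ge p^{d+1}a-O(d)$.

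By Lemma 3(a) with $M=1$, the increments of $L(\cdot,-1)$ are at least $1-r=\varepsilon/q$. Those of $L(\cdot,0)$ are then at least $(1-\gamma)\varepsilon$, and those of $\mathcal WL(\cdot,1,\eta)$ are at least $q(1-\eta)(1-\gamma)\varepsilon$. Since
$$
\mathcal WL(1,1)\ge c/p=\rho-(\rho-p)/p,
$$
we obtain (5).

*2) Achievability.* Let $G_t$, $Y_t$ and $x_t$ describe the first epoch after $t$ rounds, with $x_t=(0,0)$ once it has ended. The fixed-point equation and $F(\rho)=0$ give
$$
\mathbb E[G_t-\rho Y_t+U(x_t)]=0 .
$$
By (4) and (14), $\mathbb E[U(x_t)]\to0$. Hence $\rho\,\mathbb E[Y]=\mathbb E[G]$, which is finite by Appendix A. It follows that $\mathbb E[\tau]\le\mathbb E[Y]/q<\infty$. The renewal-reward theorem gives $N_t/H_t\to\rho$.

*3) Converse.* Fix any strategy. As in [11], partition the tree into *families*, each consisting of an honest block $v$ and the attacker blocks whose nearest honest ancestor is $v$.

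Let $N(b)$ count the attacker blocks on the chain ending at $b$. Within a family, $N(b)$ minus the height of $b$ is constant. Let $H$ be the current height of the tip, and let $B$ be the largest value of $N(\text{tip})$ so far.

For a highest block $b_v$ of family $v$, define
$$
\ell_v=\text{height}(b_v)-H,\qquad a_v=\max\{N(b_v)-B,\ \ell_v,\ 0\}.
$$
Set $\eta_v=\gamma$ if the family has an attacker block of height $H$ mined before the tip, and $\eta_v=\delta$ otherwise. With $x_v=(a_v,\ell_v,\eta_v)$, let
$$
Z=B-\rho H+\sum_vU(x_v).
$$
Initially $Z=0$, and always $Z_t\ge N_t-\rho H_t$. A new family enters at $(0,0)$, where $U=0$. By Lemma 2, $U$ is nondecreasing in the stake and in the flag, and
$$
U(a,\ell-1)\le a-\mathcal HL(x)\le U(x).\tag{17}
$$

*Publication does not increase $Z$.* Only a block of height $H+1$ changes $Z$. Let its family have state $x$. Then $H$ grows by one, $B$ grows by at most $a-\ell+1$, and that family moves to $(\ell-1,\ell-1)$. These changes sum to at most zero, since $L(x)\le\rho+L(\ell-1,\ell-1)$. Every other family loses one unit of lead and gains no stake. By (17), its value does not grow.

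*Block creation does not increase $Z$ on average.* Let the target's family have state $x$. An attacker block raises $Z$ by at most $[U(x^\uparrow)-U(x)]^+$.

An honest block raises $H$ by one, lowers every lead by one, and raises no stake. If it extends a rival in family $v$, then $B$ grows by at most $a_v-\ell_v$, and the new stake of that family is at most $\ell_v$. This has conditional probability at most $\eta_v$.

Attribute any growth of $B$ to the rival's family. Given an honest block, the new value of each family, including this growth, then has mean at most $a_v-\mathcal HL(x_v)$. By (17), the families other than the target's contribute no gain. The expected change of $Z$ is therefore at most
$$
p\big[U(x^\uparrow)-U(x)\big]^++q\big(a-\mathcal HL(x)-U(x)\big)-q\rho .
$$
If the first bracket is positive, this equals $L(x)-\mathcal WL(x)\le0$. Otherwise it is at most $-q\rho$, by (17).

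*Passing to the limit.* We have shown that $Z_t\le\sum_{k\le t}\xi_k$, where $\xi_k$ is the change caused by the $k$th block minus its conditional mean.

A family founded $n$ rounds ago has $a_v\le n$ and $\ell_v\le S$, where $S$ is the increment of the walk over those rounds. So both $U(x_v)$ and $a_v\mathbf 1\{\ell_v\ge0\}$ are $O\big((n+1)^2r^{-S/4}\big)$. By (14), their $L^2$ norms are $O\big((n+1)^2\beta^{n/2}\big)$, which is summable in $n$.

At most one family is founded per round, so $\sup_k\mathbb E[\xi_k^2]<\infty$. The strong law for martingales gives $\limsup_tZ_t/t\le0$. Since $\liminf_tH_t/t\ge q$, the converse follows. ∎

### E. Proof of Theorem 2

From $(a,-d)$, wait until the lead is $1$ (a win) or $-d-1$ (a loss). This is gambler's ruin on $\{0,\dots,n\}$ started at $1$, with $n=d+2$. Let it last $\tau$ rounds and contain $J$ attacker blocks. The win probability is $\pi=(z-1)/(z^n-1)$, and
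$$
\mathbb E[\tau]=\frac{1-n\pi}{\varepsilon},\qquad
\mathbb E[\tau\mid\text{win}]=\frac1\varepsilon\left(n\,\frac{z^n+1}{z^n-1}-\frac1\varepsilon\right).
$$
On a win, $J=(\tau+n-1)/2$. Overriding on a win and adopting on a loss therefore has value
$$
\mathbb E[a+J-\rho;\ \text{win}]-q\rho\,\mathbb E[\tau]=\pi\big(a-b_d(\rho)\big).
$$
This proves (13) and the upper bound in (7).

Now take $\rho=\rho^*$ and $a=A_d$. Since the thresholds are nondecreasing in $d$, the optimal policy waits until a win or a loss. At a win its flag is $\delta$ and its stake is at least $d+2\ge K_\delta$, so it overrides. Hence
$$
0<U(A_d,-d)=\pi(A_d-b_d)+\mathbb E\big[U(A_d+J,-d-1);\ \text{loss}\big].
$$
Let $g=A_{d+1}-A_d\ge0$. Lemma 3(a) and $U(A_{d+1}-1,-d-1)=0$ bound the integrand by $r^{d+1}(J+1-g)^+$. Since $r^{d+1}/\pi\le q/\varepsilon$,
$$
b_d-A_d<\frac q\varepsilon\,\mathbb E\big[(J+1-g)^+\big].\tag{18}
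$$

The count $J$ is at most the number of attacker blocks before $S_t$ first reaches $-1$. That number has mean $p/\varepsilon$, and it equals $j$ with probability
$$
\frac1{j+1}\binom{2j}{j}p^jq^{j+1}\le q(4pq)^j .
$$
As $1-4pq=\varepsilon^2$, the right side of (18) is at most both $q^2/\varepsilon^2$ and $q^2\varepsilon^{-5}(4pq)^g$.

The first bound at $d+1$, together with $A_d\le b_d+1$, gives $g>b_{d+1}-b_d-1-q^2/\varepsilon^2$. Substituting this in the second bound completes the proof. ∎

### F. Proofs of Theorems 3 and 4

Iterating (8) and (9) from zero shows that $u$ is nondecreasing and $1$-Lipschitz in $a$, and nonincreasing in $\rho$. The function $U(a,-d,\delta)$ is a supersolution of (8) and (9). So $u\le U$, and $u$ obeys the growth bound of Lemma 3.

*1) A candidate solution.* Let $\rho\in[p,r]$ with $u(0,1)=0$. Set $\hat L(0,0)=0$ and $\hat L(1,1)=c/p$. At all other states, set
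$$
\hat L(a,\ell,\eta)=\begin{cases}
\rho-\kappa(\ell-1),&\ell\ge1,\\
\rho-p+q(1-\eta)\big(a-u(a,1)\big),&\ell=0,\\
a-u(a,-\ell),&\ell<0.
\end{cases}
$$
Let $Q(a)=\mathcal W\hat L(a,1,\gamma)$, which is nondecreasing in $a$. Substitution gives
$$
p\varepsilon\big(Q(1)-c/p\big)=D(\rho-p)-pq^2\Big[p-(1-\gamma)\varepsilon\big(1-u(1,1)\big)\Big],\tag{19}
$$
$$
Q(2)-Q(1)=q^2(1-\gamma)^2\big(1-u(2,1)+u(1,1)\big).\tag{20}
$$

**Claim 1.** *If $Q(1)\ge c/p$ and $Q(2)\ge\rho$, then $\rho^*\le\rho$.*

We check that $\hat L$ is at most each entry of (3), evaluated at $\hat L$. Note that $0\le c/p\le\rho\le2p$.

- At negative leads this follows from (8) and (9).
- At lead $0$ we have $\hat L=\mathcal W\hat L\le a$.
- At lead $1$ we have $\hat L\le\rho\le a$, and $\hat L\le Q(a)\le\mathcal W\hat L$ by hypothesis.
- At lead $\ell\ge2$ we have $\hat L=\mathcal W\hat L\le\rho\le a$, because every successor has stake at least $2$. The override entry is covered by $\hat L(\ell-1,\ell-1)\ge-\kappa(\ell-1)$.

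By induction $\hat L\le L^n$ for all $n$. Hence $F(\rho)\ge\mathcal W\hat L(0,0)=0$, which proves the claim.

**Claim 2.** *If $L(2,1)=\rho$ at $\rho=\rho^*$, then $u(0,1)=0$ and $L=\hat L$.*

By Lemma 2(a), $L(a,1,\eta)=\rho$ for all $a\ge2$. By Lemma 2(b), $L=\hat L$ at leads of $2$ or more.

By Lemma 2(b) and (c), the function $v(a,d)=U(a,-d,\delta)$ solves both (8) and (9). Thus $v-u\ge0$ is subharmonic for the walk killed at lead $1$. By (4) and (14), it vanishes. Lemma 2(b) and (c) give the remaining values, which proves the claim.

*2) Theorem 3.* Take $\rho=p$, so that $c/p=\rho$. By (19), condition (10) is equivalent to $Q(1)\ge\rho$.

Suppose $\rho^*=p$. Then $L(1,1)=\rho$, and hence $L(2,1)=\rho$. Claim 2 gives $Q(1)=\mathcal WL(1,1)\ge\rho$.

Conversely, assume (10), and put $m=u(0,1)$. By (9),
$$
u(a,1)-u(a,0)=(p+q\delta)\big(u(a,1)-a\big)\le m,
$$
$$
u(1,0)=1-q(1-\delta)\big(1-u(1,1)\big)\le1-qp/\varepsilon<q .
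$$
Lemma 3(b) forces $m=0$. Claim 1 then gives $\rho^*=p$.

For the last assertion, it suffices to prove
$$
u_{p'}(0,1)=0\quad\Longrightarrow\quad u_p\le u_{p'}\ \text{ for all }p<p'.\tag{21}
$$
Write $u'=u_{p'}$. Then $u'(a,1)\le a$, and Lemma 3(b) gives $u'(a,d+1)\le u'(a,d)$ for $d\ge1$. For such $d$, the map
$$
t\mapsto tu'(a+1,d-1)+(1-t)u'(a,d+1)-t(1-t)
$$
is convex. It is at most $u'(a,d)$ at $t=0$ and at $t=p'$, and hence at $t=p$. The right side of (9), evaluated at $u'$ with $\rho=p$, is nondecreasing in $p$. So $u'$ is a supersolution for the parameter $p$, which proves (21).

*3) Theorem 4.* By (19) and (20), conditions (11) and (12) say that $Q(1)=c/p$ and $Q(2)\ge\rho$. Claim 1 gives $\rho^*\le\rho$.

For the reverse inequality, overriding at lead $1$ and $u\le U$ give $L\le\hat L$ at $(2,2)$ and at $(1,0)$. Hence $L(1,1)\le Q(1)=c/p$, so $F(\rho)\le0$ and $\rho^*=\rho$. Applied to $\rho_1$, this also proves that the conditions for SM1 are sufficient.

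Now suppose that SM1 is optimal, so $\rho_1=\rho^*\ge p$. Its expected cost (2) is then zero. That cost also equals $F(\rho^*)$ plus the expected sum of the slacks of its actions in the fixed-point equation. Every action it takes with positive probability therefore attains the minimum.

Since SM1 overrides at $(2,1)$, Claim 2 applies and $Q(2)\ge\rho$. Since it adopts at $(1,-1)$, we get $u(1,1)=0$. Since it waits at $(1,1)$, we get $Q(1)=c/p$. Now (20) gives (12). ∎

### G. Deriving Table I and Corollary 1

Let $\delta=0$ and $\rho=p\le1/3$. Let $M\le1$ be the supremum of $u(a+1,0)-u(a,0)$ over $a\ge1$. By (9) and Lemma 3(a), $M\le p+qrM$, so $M\le r$. Hence $u(a+1,d)-u(a,d)\le r^{d+1}$ for $d\ge1$.

For $d\ge2$ we have $r^d\le q$, so (8) gives
$$
u(a,d)\le pu(a,d-1)+qu(a,d+1).
$$
Since $u(a,d)\to0$ as $d\to\infty$, it follows that $u(a,d+1)\le ru(a,d)$ for $d\ge1$. Combining these facts with (8) and (9) gives
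$$
u(a,1)=\big[p^2(a+1)-pq+pq\,u(a+1,1)+q\,u(a,2)\big]^+,\tag{22}
$$
$$
u(a,1)\le\frac p{q^2}\big[p(a+1)+qr^2-q\big]^+,\tag{23}
$$
$$
u(a,2)\le r\big[u(a+1,1)-q\big]^+.\tag{24}
$$
Table I is obtained by applying (23) at $a=5$ and then alternating (24) and (22), rounding upward each time.

Inequality (23) gives $u_p(0,1)=0$ for every $p\le1/3$. By (21), $u_p$ is nondecreasing in $p$ on this range. Let
$$
p_0=\sup\{p\le1/3:\ u_p(1,1)=0\}.
$$
Table I gives $p_0\ge0.305$. At $p=0.306$ we have $b_1(p)<1$, so (13) gives $p_0\le0.306$. Thus $\gamma_0=1-p_0/(1-2p_0)$ lies in $(0.211,0.218)$.

Let $\bar p=(1-\gamma)/(3-2\gamma)$. Condition (10) fails for every $p>\bar p$. If $\gamma\ge\gamma_0$, then $\bar p\le p_0$, and (10) holds for every $p<\bar p$. If $\gamma<\gamma_0$, then $u_p(1,1)$ is bounded away from zero as $p\uparrow\bar p$, so (10) already fails below $\bar p$. ∎

## References

[1] I. Eyal and E. G. Sirer, "Majority is not enough: Bitcoin mining is vulnerable," in *Proc. Financial Cryptography*, 2014.

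[2] A. Sapirshtein, Y. Sompolinsky, and A. Zohar, "Optimal selfish mining strategies in Bitcoin," in *Proc. Financial Cryptography*, 2016; arXiv:1507.06183.

[3] K. Nayak, S. Kumar, A. Miller, and E. Shi, "Stubborn mining: Generalizing selfish mining and combining with an eclipse attack," in *Proc. IEEE EuroS&P*, 2016.

[4] C. Grunspan and R. Pérez-Marco, "On profitability of stubborn mining," arXiv:1808.01041, and "On profitability of trailing mining," preprint, 2018.

[5] M. Doger and S. Ulukus, "When should selfish miners double-spend?" arXiv:2501.03227, 2025.

[6] R. Zhang and B. Preneel, "Lay down the common metrics: Evaluating proof-of-work consensus protocols' security," in *Proc. IEEE S&P*, 2019.

[7] A. Kiayias, E. Koutsoupias, M. Kyropoulou, and Y. Tselekounis, "Blockchain mining games," in *Proc. ACM EC*, 2016.

[8] A. Sakurai, T. Nakai, and K. Shudo, "Near-tight theoretical bounds for incentive compatibility in Bitcoin mining," arXiv:2607.24415, 2026.

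[9] S. Lee, "Revisiting optimal selfish mining: Revenue bounds and optimal stationary policies," arXiv:2612.24760, 2026.

[10] W. Dinkelbach, "On nonlinear fractional programming," *Management Science*, vol. 13, no. 7, pp. 492–498, 1967.

[11] A. Dembo, S. Kannan, E. N. Tas, D. Tse, P. Viswanath, X. Wang, and O. Zeitouni, "Everything is a race and Nakamoto always wins," in *Proc. ACM CCS*, 2020.
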